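# Fully nonlinear degenerate elliptic systems on convex domains: well-posedness without decomposability, and a counterexample on the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzourakis proved an existence–uniqueness theorem for degenerate systems $F(x,D^2u)=f$ on strictly convex $C^2$ domains. It requires $F$ to be near a "decomposable" linear system, and such systems are uncoupled. We extend the theorem to a large class of coupled systems and to all bounded convex domains. We also show that some structural hypothesis is necessary. In every dimension $n\ge3$ there is a symmetric, constant-coefficient system satisfying the strong Legendre condition for which $H^2$ regularity fails on the cube.

## 1. Results

### Setting

Let $A=(A_{\alpha i\beta j})$ be a real tensor with $A_{\alpha i\beta j}=A_{\beta j\alpha i}$, where $1\le\alpha,\beta\le N$ and $1\le i,j\le n$. For $P,Q\in\mathbb R^{N\times n}$ and $X\in\mathbb R^N\otimes\mathrm{Sym}^2\mathbb R^n$, write
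$$A(P,Q)=\sum A_{\alpha i\beta j}P_{\alpha i}Q_{\beta j},\qquad (A:X)_\alpha=\sum A_{\alpha i\beta j}X_{\beta ij},\qquad Lu=A:D^2u .$$
A subspace and the orthogonal projection onto it get the same symbol, and $\|\cdot\|$ is the $L^2$ norm. As in [K1], let $\Pi\subset\mathbb R^{N\times n}$ be the range of $A$, and put
$$\Sigma=\operatorname{span}\{\eta: 0\neq\eta\otimes a\in\Pi\},\qquad \Xi=\operatorname{span}\{\eta\otimes a\otimes a:\eta\otimes a\in\Pi\},$$
$$\nu=\min\{A(\eta\otimes a,\eta\otimes a):\eta\otimes a\in\Pi,\ |\eta|=|a|=1\}.$$
Let $\mathcal V$ be the completion of $C_c^\infty(\Omega,\Sigma)$ in the norm $\|u\|+\|\Pi Du\|$, and let
$$\mathcal X=\{u\in\mathcal V:\ \Xi D^2u\in L^2(\Omega)\}.$$
For the tensors treated below, $\mathcal X$ is the fibre space $(\mathscr W^{2,2}\cap\mathscr W_0^{1,2})(\Omega,\Sigma)$ of [K1]; see §4.

We consider $\Sigma$-valued Carathéodory maps $F(x,X)$ with $F(\cdot,0)\in L^2(\Omega)$. Such a map satisfies $(\mathrm E_\theta)$ if, for a.e. $x$ and all $X,Z$,
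$$\big|A:Z-\alpha(x)\big(F(x,X+Z)-F(x,X)\big)\big|\le B\,\theta\,|\Xi Z|+C\,|A:Z|.$$
Here $B,C\ge0$, $B+C<1$, $\alpha>0$ and $\alpha,1/\alpha\in L^\infty(\Omega)$.

### Previous results

The existence–uniqueness theorem of [K1, §4] solves $F(\cdot,D^2u)=f$ in the fibre space under three assumptions:

* $\Omega$ is bounded, strictly convex and $C^2$.
* $F$ satisfies $(\mathrm E_\nu)$.
* $A$ is *decomposable*: $A_{\alpha i\beta j}=\sum_{r=1}^N B^r_{\alpha\beta}S^r_{ij}$ with symmetric $B^r,S^r\ge0$, where (i) the $B^r$ have mutually orthogonal ranges, and (ii) the $S^r$ share an eigenvector for their least positive eigenvalues.

By (i), $L$ splits into independent scalar operators after a rotation of $\mathbb R^N$. The theorem extends work of Campanato [C], where $L=\Delta$, and the nondegenerate case [K2]. It rests on the Miranda–Talenti inequality $\nu\|\Xi D^2u\|\le\|Lu\|$. Whether this inequality needs a structural hypothesis is left open in [K2].

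For more general degenerate linear systems, [K3] gives distributional solutions with first-order partial regularity only. For general symmetric strongly elliptic systems, $H^2$ regularity is known on smooth domains and on convex polygons [KMR, §8.6]. I know of no earlier extension of the theorem of [K1] to coupled degenerate $L$, and of no earlier counterexample like Theorem 3.

### New results

**Definition.** A tensor $A\ne0$ is *admissible* if

* **(A1)** $A(P,P)\ge0$ for all $P$;
* **(A2)** $A_{\alpha i\beta j}=A_{\alpha j\beta i}$;
* **(A3)** $A:X=A:\Xi X$ for all $X$.

Condition (A3) says that $Lu$ is determined by the fibre Hessian $\Xi D^2u$. There are two large families of examples.

**(a)** Every finite sum $\sum_r B^r_{\alpha\beta}S^r_{ij}\neq 0$ with $B^r,S^r\ge0$ is admissible. Neither (i), nor (ii), nor a bound on the number of terms is needed. Indeed, such a tensor can be written as $\sum_k(\eta_k\otimes a_k)\otimes(\eta_k\otimes a_k)$. Then $\eta_k\otimes a_k\in\Pi$ and $A:X=\sum_k(\eta_k\otimes a_k\otimes a_k:X)\eta_k$. An example is
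$$Lu=\big(\partial_1^2u_1+\partial_3^2(u_1+u_2),\ \ \partial_2^2u_2+\partial_3^2(u_1+u_2)\big).$$
The determinant $\xi_1^2\xi_2^2+\xi_1^2\xi_3^2+\xi_2^2\xi_3^2$ of its symbol is irreducible, so no linear change of unknowns and equations uncouples it.

**(b)** Every positive definite $A$ satisfying (A2) is admissible. This gives an open set of symmetric systems. It contains the Lamé operators $\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}$ with $-\mu\le\lambda<\mu$.

Let $\kappa=\kappa(A)$ be the largest constant such that
$$\kappa\|\Xi D^2u\|\le\|Lu\|\tag{1}$$
for all bounded convex open $\Omega\subset\mathbb R^n$ and all $u\in (H^2\cap H_0^1)(\Omega,\mathbb R^N)$.

**Theorem 1.** If $A$ is admissible, then $\kappa>0$. If $A$ is as in (a) and satisfies (i), then $\kappa\ge\nu$. If $A$ is as in (b), then $\kappa$ is at least the least eigenvalue of $A$.

**Theorem 2.** Let $\Omega$ be any bounded convex open set, let $A$ be admissible, and let $F$ satisfy $(\mathrm E_\kappa)$. Then $F(x,X)=F(x,\Xi X)$, and for each $f\in L^2(\Omega,\Sigma)$ there is exactly one $u\in\mathcal X$ with
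$$F(\cdot,\Xi D^2u)=f\quad\text{a.e. in }\Omega .\tag{2}$$
Moreover:

1. Solutions with data $f_1,f_2$ satisfy $\|\Xi D^2(u_1-u_2)\|\le\dfrac{\|\alpha\|_\infty}{\kappa(1-B-C)}\|f_1-f_2\|$.
2. The map $u$ is the unique fibre $\mathcal D$-solution in $\mathcal X$, as defined in §4. It is also a $\mathcal D$-solution in the sense of [K1] for any orthonormal frames adapted to $\Xi$, in particular for those used in [K1].
3. If $\Omega$ is strictly convex, then $\mathcal H^{n-1}$-a.e. point of $\partial\Omega$ is a vanishing Lebesgue point of $u$.

Since $\kappa\ge\nu$ for decomposable tensors, Theorem 2 covers every problem covered by the theorem of [K1]. Uniqueness is stated for (2), equivalently for fibre $\mathcal D$-solutions. This is a necessary correction: with the literal definition in [K1], uniqueness fails already for $\partial_2^2u=0$ (see the remark in §4).

**Theorem 3.** Let $n\ge3$ and $\frac n{2(n-1)}<s<1$. There exist $N$, a symmetric tensor $A$ with $A(P,P)\ge|P|^2$, and $f\in L^2((0,1)^n,\mathbb R^N)$ such that the weak solution $u\in H^1_0((0,1)^n,\mathbb R^N)$ of $Lu=f$ is not in $H^{1+s}$. For $n\ge4$ this solution is unbounded.

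For this $A$, no inequality $\|D^2u\|\le C\|Lu\|$ on $H^2\cap H^1_0$ holds uniformly over smooth, bounded, strictly convex domains.

This answers the question in [K2]: without a structural hypothesis the Miranda–Talenti inequality fails with every constant. The example also shows that in Theorems 1 and 2 one can neither drop (A2) nor replace (A1) by the strict Legendre–Hadamard condition.

We do not claim that admissibility is necessary, or that $\kappa\ge\nu$ for every admissible tensor. The proof of Theorem 3 gives no explicit $N$.

## 2. An acute angle inequality for systems

In §§2–4, $\Omega$ is bounded, open and convex. For a subspace $W\subset\mathbb R^N$ put $\mathsf H(W)=(H^2\cap H^1_0)(\Omega,W)$. The scalar form of the next lemma goes back to Sobolevskiĭ and Ladyzhenskaya, and the approximation of the domain to Kadlec; see [G, Ch. 3].

**Lemma 4.** Let $A$ satisfy (A1) and (A2), and let $S\ge0$ be a symmetric $n\times n$ matrix. For $u\in\mathsf H(\mathbb R^N)$,
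$$\int_\Omega Lu\cdot(S:D^2u)\ \ge\ \int_\Omega\sum_{k,l}S_{kl}\,A(D\partial_ku,D\partial_lu)\ \ge\ 0 .$$

*Proof.* By continuity we may assume $S>0$. The substitution $x=S^{1/2}y$ preserves the hypotheses, so we may assume $S=I$.

Suppose first that $\Omega$ is smooth. Let $\mathbf n$ be the outer normal, $\mathrm{II}\ge0$ the second fundamental form, and $h=\operatorname{tr}\mathrm{II}$. Let $v\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$, and let $E$ be any symmetric matrix. Then
$$(E:D^2v)\Delta v-\sum_kE\,D\partial_kv\cdot D\partial_kv=\operatorname{div}J,\qquad J=(\Delta v)E\,Dv-D^2v\,E\,Dv .$$
On $\partial\Omega$ write $Dv=w\mathbf n$ and $E\mathbf n=e\mathbf n+t$ with $t$ tangential. We have $\Delta v-D^2v(\mathbf n,\mathbf n)=hw$ and $D^2v(t,\mathbf n)=\partial_tw$. Hence
$$J\cdot\mathbf n=ehw^2-\tfrac12\partial_t(w^2).$$
Since $\operatorname{div}_{\partial\Omega}t=E:\mathrm{II}-eh$, we obtain
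$$\int_\Omega\operatorname{div}J=\frac12\int_{\partial\Omega}(eh+E:\mathrm{II})\,w^2 .$$

By (A2) and the symmetry of $A$, the tensor $A$ is a linear combination of tensors $\eta_\alpha\eta_\beta E_{ij}$. Apply the last identity to each $v=\eta\cdot u$ and sum. With principal curvatures $k_i\ge0$, principal directions $\tau_i$ and $w=\partial_{\mathbf n}u$, this gives
$$\int_\Omega\Big(Lu\cdot\Delta u-\sum_kA(D\partial_ku,D\partial_ku)\Big)=\frac12\int_{\partial\Omega}\sum_ik_i\big[A(w\otimes\mathbf n,w\otimes\mathbf n)+A(w\otimes\tau_i,w\otimes\tau_i)\big]\ge0 .$$
By density the inequality holds on $\mathsf H(\mathbb R^N)$.

For general $\Omega$, take smooth convex $\Omega_m\uparrow\Omega$ and solve $\Delta u_m=\Delta u$ in $(H^2\cap H^1_0)(\Omega_m)$. Then $u_m\to u$ in $H_0^1(\Omega)$. The smooth case with $L=\Delta$ gives $\|D^2u_m\|_{L^2(\Omega_m)}\le\|\Delta u\|$, so $\mathbf 1_{\Omega_m}D^2u_m\rightharpoonup D^2u$ in $L^2$. In the inequality for $u_m$, the left side is $\int_{\Omega_m}Lu_m\cdot\Delta u$, which converges. The right side is weakly lower semicontinuous by (A1). ∎

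Put $L_\varepsilon=L+\varepsilon\Delta$ for $\varepsilon>0$. Lemma 4 gives
$$\|Lu\|\le\|L_\varepsilon u\|.\tag{3}$$
Pairing with $\Delta u$, it also gives $\|(tWL+\varepsilon\Delta)u\|\ge\varepsilon\|\Delta u\|$ for $u\in\mathsf H(W)$ and $0\le t\le1$. On a convex domain, $\Delta:\mathsf H(W)\to L^2(\Omega,W)$ is an isomorphism [G, Thm 3.2.1.2]. By the method of continuity,
$$WL_\varepsilon:\mathsf H(W)\to L^2(\Omega,W)\ \text{ is an isomorphism.}\tag{4}$$

## 3. Proof of Theorem 1

Pairing $Lu$ with $\partial_a^2u$ does not directly give an estimate, because in the degenerate case only some components of $\partial_a^2u$ can be controlled. We first make the right-hand side parallel to such a component. The result is an operator analogue of the Dikin–Stewart–Todd bound for weighted least squares [S].

We prove the following by induction on $\dim W$: there is $C_W$, depending only on $A$ and $W$, such that
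$$\|\Xi D^2u\|\le C_W\|WL_\varepsilon u\|\qquad\text{for all }u\in\mathsf H(W),\ \varepsilon>0.\tag{5}$$
The case $W=0$ is trivial. Let $u\in\mathsf H(W)$ and $f=WL_\varepsilon u$.

Finitely many tensors $\eta\otimes a\otimes a$ with $\eta\otimes a\in\Pi$ span $\Xi$. So it suffices to bound $\|\partial_a^2(\eta\cdot u)\|$ for one such pair. Since $\eta\otimes a$ lies in the range of $A\ge0$, Cauchy–Schwarz gives $c>0$ with
$$A(P,P)\ge c\,(\eta\otimes a:P)^2\quad\text{for all }P.$$
If $W\eta=0$, then $\eta\cdot u=0$. Otherwise write $W\eta=\rho e$ with $\rho>0$ and $|e|=1$, and put $W'=W\cap e^\perp$.

By (4), there is $u'\in\mathsf H(W')$ with $W'L_\varepsilon u'=W'f$. By (A3) and the induction hypothesis,
$$\|Lu'\|\le|A|\,\|\Xi D^2u'\|\le|A|\,C_{W'}\|f\|.$$
Let $w=u-u'$. Since $e\cdot\Delta u'=0$,
$$WL_\varepsilon w=ge,\qquad g=e\cdot(f-Lu'),\qquad \|g\|\le(1+|A|C_{W'})\|f\| .$$
Apply Lemma 4 to $L_\varepsilon$ with $S=a\otimes a$. As $w$ is $W$-valued,
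$$c\,\|\partial_a^2(\eta\cdot w)\|^2\le\int_\Omega L_\varepsilon w\cdot\partial_a^2w=\int_\Omega g\,\partial_a^2(e\cdot w).$$
Now $\rho\,e\cdot w=\eta\cdot w=\eta\cdot u$, so $\|\partial_a^2(\eta\cdot u)\|\le\|g\|/(c\rho)$. This proves (5). Taking $W=\mathbb R^N$ and letting $\varepsilon\to0$ gives $\kappa>0$.

For the explicit bounds, note that in both cases $A=\sum_rA^r$, where each $A^r$ satisfies (A1) and (A2) and has range $\Sigma^r\otimes T^r$, and the $\Sigma^r$ are mutually orthogonal. Then $\Xi=\bigoplus_r\Sigma^r\otimes\mathrm{Sym}^2T^r$.

Let $m$ be the least positive eigenvalue of $A$. Put $u^r=\Sigma^ru$ and $\Delta_r=T^r:D^2$. Apply Lemma 4 with $S=T^r$, first to the tensor $A^r_{\alpha i\beta j}-m\Sigma^r_{\alpha\beta}T^r_{ij}$ and then to $\Sigma^r_{\alpha\beta}T^r_{ij}$. This gives
$$\int_\Omega\Sigma^rLu\cdot\Delta_ru^r\ge m\|\Delta_ru^r\|^2,\qquad \|\Delta_ru^r\|\ge\|\Xi D^2u^r\| .$$
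Hence $\|\Sigma^rLu\|\ge m\|\Xi D^2u^r\|$. Squaring and summing over $r$ gives $\kappa\ge m$. In case (a) with (i), the eigenvalue $m$ has a rank-one eigenvector, so $m=\nu$. ∎

## 4. Proof of Theorem 2

**The linear problem.** By (A2) and (A3), each row $(A_{\alpha i\beta j})_{\beta ij}$ lies in $\Xi\subset\Sigma\otimes\mathrm{Sym}^2\mathbb R^n$. By symmetry of $A$, it follows that $\Pi\subset\Sigma\otimes\mathbb R^n$ and that $L$ takes values in $\Sigma$.

The one-dimensional Poincaré inequality, applied to $\eta\cdot u$ in the direction $a$ for $\eta\otimes a\in\Pi$, gives $\|u\|\le C'\|\Pi Du\|$ on $\mathcal V$. For $u\in\mathcal X$, the identity
$$\int_\Omega A(\Pi Du,\Pi D\psi)=-\int_\Omega Lu\cdot\psi$$
holds for test functions $\psi$, and hence for $\psi=u$. Therefore $\|u\|_{\mathcal V}\le C''\|Lu\|$, and $L$ is injective on $\mathcal X$.

Given $f\in L^2(\Omega,\Sigma)$, use (4) to solve $L_\varepsilon u_\varepsilon=f$ in $\mathsf H(\Sigma)$. By (3) and (1), the $u_\varepsilon$ are bounded in the Hilbert space $\mathcal X$, and $\kappa\|\Xi D^2u_\varepsilon\|\le\|f\|$. Since $\varepsilon\Delta u_\varepsilon\to0$ in distributions, a weak limit $u$ satisfies $Lu=f$ and $\kappa\|\Xi D^2u\|\le\|f\|$.

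Thus $L:\mathcal X\to L^2(\Omega,\Sigma)$ is bijective, and (1) holds on $\mathcal X$. Every element of $\mathcal X$ is such a weak limit, so $\mathsf H(\Sigma)$ is dense in $\mathcal X$. The fibre space of [K1] contains the closure of $\mathsf H(\Sigma)$ and is contained in $\mathcal X$, so it equals $\mathcal X$.

**The nonlinear problem.** Taking $Z\in\Xi^\perp$ in $(\mathrm E_\kappa)$ gives $F(x,X)=F(x,\Xi X)$. The same condition shows that $F$ is uniformly Lipschitz in $X$. Following Campanato, consider the self-map of $L^2(\Omega,\Sigma)$ given by
$$g\longmapsto g-\alpha\big(F(\cdot,\Xi D^2L^{-1}g)-f\big).$$
By $(\mathrm E_\kappa)$ and (1), it is a contraction with constant $B+C$. Its fixed points are exactly the maps $Lu$ with $u$ solving (2). This proves existence and uniqueness. Fixed points for two data satisfy $(1-B-C)\|g_1-g_2\|\le\|\alpha\|_\infty\|f_1-f_2\|$, which gives assertion 1.

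**$\mathcal D$-solutions.** Let $D_a^h$ be the difference quotient with step $h$ along $a$, with functions extended by zero. Fix a basis $E_k=\eta_k\otimes a_k\otimes a_k$ of $\Xi$. For $h=(h_1,h_2)$, define the $\Xi$-valued map $D^{2,h}_\Xi u$ by
$$E_k:D_\Xi^{2,h}u=D_{a_k}^{h_2}D_{a_k}^{h_1}(\eta_k\cdot u).$$
Consider the Young measures $\vartheta$ on the one-point compactification of $\Xi$ that arise as subsequential limits of these maps as $h_1,h_2\to0$, jointly or successively. Call $u$ a *fibre $\mathcal D$-solution* if, for every such $\vartheta$ and every $\Phi\in C_c(\Xi)$,
$$\int\Phi(X)\big(F(x,X)-f(x)\big)\,d\vartheta_x(X)=0\quad\text{for a.e. }x.\tag{6}$$
This is the definition of [K1], applied to the derivatives that occur in the equation.

For $u\in\mathcal X$, each quotient above is, locally in $\Omega$, an average of small translates of $\partial_{a_k}^2(\eta_k\cdot u)\in L^2$. So $D_\Xi^{2,h}u\to\Xi D^2u$ in $L^2_{\rm loc}$, and $\vartheta=\delta_{\Xi D^2u}$. Hence (6) is equivalent to (2).

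The definition in [K1] uses instead the full array $D^{2,h}u$ of second difference quotients, expanded in frame tensors $E^\alpha\otimes(E^{(\alpha)i}\vee E^{(\alpha)j})$. Call the frames *adapted* if each of these tensors lies in $\Xi$ or in $\Xi^\perp$. In that case the same averaging argument gives $\Xi D^{2,h}u\to\Xi D^2u$ in $L^2_{\rm loc}$. So $F(\cdot,D^{2,h}u)\to f$ in measure. Testing the Young measures against $|\Phi(X)|\min\{1,|F(x,X)-f(x)|\}$ gives (6) for the full array. This proves assertion 2.

**Boundary values.** Let $0\ne\eta\otimes a\in\Pi$. The zero extension $v$ of $\eta\cdot u$ has $\partial_av\in L^2(\mathbb R^n)$. Suppose $\Omega$ has a supporting hyperplane at $x\in\partial\Omega$ that is not parallel to $a$. Then a translation of length $O(r)$ along $\pm a$ moves $B_r(x)$ out of $\Omega$, so
$$\int_{B_r(x)}v^2\le C_xr^2\int_{B_{C_xr}(x)}|\partial_av|^2 .$$
By the standard density theorem for integrable functions, the last integral is $o(r^{n-1})$ for $\mathcal H^{n-1}$-a.e. $x$. If $\Omega$ is strictly convex, almost every boundary point has such a hyperplane: write $\partial\Omega$ locally as the graph of a strictly convex function and use Fubini. Finitely many $\eta$ span $\Sigma$, so assertion 3 follows. ∎

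**Remark.** With the full array of quotients, uniqueness fails. Let $\Omega$ be the unit disc, $N=1$ and $L=\partial_2^2$. Let $\psi$ be continuous with $|D^h\psi|\to\infty$ in measure as $h\to0$; almost every Brownian path has this property [W]. Then $u=\psi(x_1)(1-|x|^2)$ lies in $\mathcal X$, and away from $\partial\Omega$,
$$D_{e_2}^{h_2}D_{e_1}^{h_1}u=-(2x_2+h_2)\,D^{h_1}\psi(x_1).$$
As $h_1\to0$ with $h_2$ fixed, this diverges in measure, while $D_{e_1}^{h_2}D_{e_2}^{h_1}u$ stays bounded. So every diffuse Hessian of $u$ in the sense of [K1] equals $\delta_\infty$, and (6) holds vacuously. Thus both $u$ and $0$ solve $\partial_2^2u=0$ in that sense.

## 5. A matrix lemma

We turn to Theorem 3. Let $K=(0,\infty)^n$, $\omega=K\cap S^{n-1}$ and $\mathbf 1=(1,\dots,1)$. For $\gamma\in\mathbb C$ and $\zeta,\zeta'\in K$, put
$$k_\gamma(\zeta,\zeta')=\int_\omega(\zeta\cdot x)^{-n/2-\gamma}\,(\zeta'\cdot x)^{-n/2+\gamma}\,dS(x).$$

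**Lemma 5.** Let $n\ge3$ and $\frac n{2(n-1)}<s<1$. There exist $\gamma$ with $\operatorname{Re}\gamma=s$, points $\zeta_1,\dots,\zeta_M\in K$, and a positive definite Hermitian $M\times M$ matrix $G$ such that
$$\sum_lG_{jl}\,k_\gamma(\zeta_j,\zeta_l)=0\qquad(j=1,\dots,M).\tag{7}$$

*Proof.* Suppose not. In Steps 1–4 we fix $\tau\in\mathbb R$ and put $\gamma=s+i\tau$, $a=n/2-\gamma$, $b=n/2+\gamma$.

If $g$ is homogeneous of degree $-n$, polar coordinates give
$$\int_\omega g\,dS=\int_{K\cap\{1<\rho<e\}}g\,dx\tag{8}$$
for every positive $1$-homogeneous function $\rho$ on $K$. Write $e^y=(e^{y_1},\dots,e^{y_n})$. A diagonal change of variables in (8) gives
$$k_\gamma(e^y,e^{y'})=e^{-\mathbf 1\cdot(y+y')/2}\varphi(y-y'),\qquad\varphi(y):=e^{\mathbf 1\cdot y/2}k_\gamma(e^y,\mathbf 1).$$
The function $\varphi$ is smooth and $\varphi(0)>0$. Call a function $d:S\to\mathbb C$ on a set $S\subset\mathbb R^n$ *good* if the kernel
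$$d(y)\varphi(y-y')+\overline{d(y')\varphi(y'-y)}$$
is positive semidefinite on $S$.

**Step 1: every finite set carries a nonzero good function.** This is the separation argument used for diagonal Lyapunov stability [BBP]. Let $S=\{y^1,\dots,y^M\}$ and $k_{jl}=k_\gamma(e^{y^j},e^{y^l})$. Consider the real-linear map $G\mapsto(\sum_lG_{jl}k_{jl})_j$ on Hermitian matrices. By assumption, its kernel contains no positive definite matrix.

So some nonzero real-linear functional vanishes on this kernel and is nonnegative on positive definite matrices. It has the form
$$G\mapsto 2\operatorname{Re}\sum_{j,l}d_jG_{jl}k_{jl}=\sum_{j,l}G_{jl}\big(d_jk_{jl}+\overline{d_lk_{lj}}\big)$$
with $d\neq0$. The matrix in parentheses is therefore positive semidefinite, so $d$ is good.

**Step 2: some exponential $d_0e^{2\sigma\cdot y}$, with $d_0\ne0$ and $\sigma\in\mathbb R^n$, is good on $\mathbb R^n$.** Choose $\delta>0$ with $\varphi(0)/2\le|\varphi(y)|\le2\varphi(0)$ for $|y|\le\delta$. If $d$ is good and $|y-y'|\le\delta$, the $2\times2$ minor gives
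$$\tfrac12|d(y)|-2|d(y')|\le2|d(y)d(y')|^{1/2},\qquad\text{so}\qquad|d(y)|\le25|d(y')|.$$
Given a finite set $S\ni0$, enlarge it by chains with steps at most $\delta$ along the segments from $0$ to its points. Step 1 then yields a good $d$ on $S$ with $|d(0)|=1$ and
$$|d(y)|\le25^{1+|y|/\delta}|d(0)|.\tag{9}$$
By Tychonoff's theorem, there is a nonzero good function on $\mathbb R^n$.

The good functions on $\mathbb R^n$ form a translation-invariant convex cone $\mathcal C$, closed under pointwise convergence. All of them satisfy (9). We claim that the translations have a common eigenvector in $\mathcal C$, with real eigenvalues.

Suppose first that $\mathcal C\cap-\mathcal C\ne\{0\}$. Elements of this real vector space satisfy $\operatorname{Re}d(0)=0$, and by (9) they are determined by $d(0)$. So the space is a translation-invariant real line, and the claim holds.

Otherwise, by (9), $\{d(0):d\in\mathcal C\}$ is a closed convex cone in $\mathbb C$ containing no line. Hence some real-linear $\ell$ satisfies $\ell(d(0))\ge|d(0)|$ on $\mathcal C$, and $\{d\in\mathcal C:\ell(d(0))=1\}$ is a compact convex base of $\mathcal C$. A translation followed by normalisation maps the base continuously to itself. By the Schauder–Tychonoff theorem, the translation has an eigenvector in $\mathcal C$.

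The corresponding eigenspace meets $\mathcal C$ in a closed convex translation-invariant subcone, so the argument can be repeated there. Thus any finitely many translations have a common eigenvector in the base. Compactness proves the claim.

For a common eigenvector $d$, the function $d(y)/d(0)$ is real, multiplicative and locally bounded. So it equals $e^{2\sigma\cdot y}$ for some $\sigma\in\mathbb R^n$.

Multiplying the kernel of this $d$ by $e^{-\sigma\cdot(y+y')}$, we find that
$$\Psi(y)=d_0e^{\sigma\cdot y}\varphi(y)+\overline{d_0e^{-\sigma\cdot y}\varphi(-y)}$$
is a positive definite function. In particular it is bounded.

**Step 3: $\sum_j\sigma_j=s$ and $|\sigma_j|\le\frac12$ for all $j$.** We have $\varphi(r\mathbf 1)=e^{-\gamma r}\varphi(0)$, so boundedness of $\Psi(r\mathbf 1)$ forces $\sum\sigma_j=s$.

Next, (8) with $\rho=x_2+\dots+x_n$ gives, for a constant $c>0$,
$$\varphi(re_1)=ce^{r/2}\int_0^\infty(1+e^rt)^{-b}(1+t)^{-a}dt,\qquad\varphi(-re_1)=ce^{r/2}\int_0^\infty(1+t)^{-b}(1+e^rt)^{-a}dt .$$
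Let $r\to+\infty$. Since $\operatorname{Re}b>1$ and $\operatorname{Re}a>0$, we have $\varphi(re_1)\sim ce^{-r/2}/(b-1)$ and $\varphi(-re_1)=O(e^{r/2})$. If $\sigma_1>\frac12$, then $\Psi(re_1)$ is unbounded. So $\sigma_1\le\frac12$, and likewise every $\sigma_j\le\frac12$.

If $n=3$, it follows that $\sigma_j\ge s-1>-\frac12$. If $n\ge4$, then $\operatorname{Re}a>1$, so $\varphi(-re_1)\sim ce^{-r/2}/(a-1)$. Then $\sigma_1<-\frac12$ would make $\Psi(re_1)$ unbounded. The same applies to each $\sigma_j$.

**Step 4: the Fourier transform of $\Psi$.** We use the Mellin–Barnes formula and Dirichlet's integral:
$$(\zeta\cdot x)^{-b}=\frac{(2\pi)^{1-n}}{\Gamma(b)}\int\prod_j\Gamma(w_j)(\zeta_jx_j)^{-w_j}\,dt,\qquad\int_\omega(\mathbf 1\cdot x)^{-a}\prod_jx_j^{-w_j}\,dS=\frac{\prod_j\Gamma(1-w_j)}{\Gamma(a)} .$$
Here $w_j=\frac12+v_j$ and $v_j=\frac sn+it_j$. The variable $t$ ranges over the hyperplane $\sum t_j=\tau$, and $dt=dt_1\cdots dt_{n-1}$. All integrals converge absolutely because $0<\operatorname{Re}w_j<1$. Since $\Gamma(w_j)\Gamma(1-w_j)=\pi/\cos\pi v_j$,
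$$e^{\sigma\cdot y}\varphi(y)=c_\gamma\int\frac{e^{(\sigma-v)\cdot y}}{\prod_j\cos\pi v_j}\,dt,\qquad c_\gamma\ne0 .$$

Apply $\mathcal P=\prod_j(-\partial_{y_j}^2)$. This multiplies the integrand by $\prod_j\big(-(\sigma_j-v_j)^2\big)$, which cancels the pole at $v_j=\sigma_j$ if $\sigma_j=\pm\frac12$. By Step 3 and exponential decay, we may then shift the contour, within $\sum v_j=\gamma$, to $\operatorname{Re}v=\sigma$. We obtain
$$\mathcal P\Psi(y)=\int_{\sum t_j=\tau}e^{-it\cdot y}\;2\operatorname{Re}\Big[d_0c_\gamma\prod_j\frac{t_j^2}{\cos\pi(\sigma_j+it_j)}\Big]dt .$$
The operator $\mathcal P$ preserves positive definiteness, so by Bochner's theorem this density is nonnegative. Hence there is a unimodular $\theta\in\mathbb C$ with
$$\operatorname{Re}\Big[\theta\prod_j\big(\cos\pi\sigma_j-i\tanh(\pi t_j)\sin\pi\sigma_j\big)\Big]\ge0\qquad\text{whenever }\sum t_j=\tau .$$

**Step 5: let $\tau\to+\infty$.** Pass to a sequence along which $\sigma$ and $\theta$ converge. The limit $\sigma$ still satisfies the conclusions of Step 3. Fix an index $l$ and the numbers $t_j$ for $j\ne l$, so that $t_l\to+\infty$. In the limit, and by continuity,
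$$\operatorname{Re}\Big[\theta\prod_j(\cos\pi\sigma_j-ir_j\sin\pi\sigma_j)\Big]\ge0\tag{10}$$
for every $r\in[-1,1]^n$ having some coordinate equal to $1$.

Suppose $|\sigma_j|=\frac12$ for some $j$. Since $\sum\sigma_m=s\in(\frac12,1)$, some index $m$ has $0<|\sigma_m|<\frac12$. Set all coordinates of $r$ other than $r_j,r_m$ equal to $1$; there is at least one because $n\ge3$. The choices $r_j=\pm1$ give opposite products, so the real part in (10) vanishes for $r_j=1$ and every $r_m$. This is impossible, since the product is nonzero and its argument varies continuously and nontrivially with $r_m$.

So all $|\sigma_j|<\frac12$. With $r_l=1$, the argument of the product in (10) sweeps out an interval of length $2\pi\sum_{j\ne l}|\sigma_j|$. By (10), $\sum_{j\ne l}|\sigma_j|\le\frac12$. Summing over $l$ gives $(n-1)s\le n/2$, a contradiction. ∎

## 6. Proof of Theorem 3

Choose $s_0\in(\frac n{2(n-1)},s)$. Let $\gamma_0$, $\zeta_j$ and $G$ be given by Lemma 5, with $\operatorname{Re}\gamma_0=s_0$. Let $P_j$ be the orthogonal projection onto $\zeta_j^\perp$.

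For $\varepsilon>0$ and $u=(u_1,\dots,u_M)$, with each $u_j$ valued in $\mathbb C^n$, define
$$(Lu)_j=\Delta u_j+\varepsilon^{-1}\sum_l(G^{-1})_{jl}\,P_j\nabla\operatorname{div}(P_lu_l).\tag{11}$$
Regard this as a real system with $N=2nM$. It is generated by the symmetric tensor $A$ with quadratic form
$$|Du|^2+\varepsilon^{-1}\sum_{j,l}(G^{-1})_{jl}\operatorname{div}(P_lu_l)\,\overline{\operatorname{div}(P_ju_j)}\ \ge\ |Du|^2 .$$
We show that, for all small $\varepsilon$, this system has a singular homogeneous solution in $K$.

**Step 1: operators on $\omega$.** Let $|\operatorname{Re}\gamma|<1$. Write $\langle p,q\rangle=\int_\omega pq\,dS$ for the bilinear pairing, and $^t$ for the corresponding transpose. Extend $U\in H_0^1(\omega,\mathbb C^n)$ to a function $u$ on $K$ homogeneous of degree $\gamma+1-n/2$. Define
$$\Lambda(\gamma)U=-\Delta u|_\omega=\big(-\Delta_\omega+(n/2-1)^2-\gamma^2\big)U,\qquad \mathsf D_j(\gamma)U=\operatorname{div}(P_ju)|_\omega .$$
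The set $\omega$ lies in a hemisphere, so its first Dirichlet eigenvalue is at least $n-1$. By Lax–Milgram, $\Lambda(\gamma):H^1_0\to H^{-1}$ is invertible.

If a vector field $J$ is homogeneous of degree $1-n$ and vanishes near $\partial\omega$, then $\int_\omega\operatorname{div}J=0$. Therefore, when $p\in L^2(\omega)$ is extended with degree $\gamma-n/2$,
$$\mathsf D_j(-\gamma)^tp=-P_j\nabla p|_\omega .$$
Define bounded operators on $L^2(\omega)$ by
$$T_j(\gamma)=\mathsf D_j(\gamma)\Lambda(\gamma)^{-1}\mathsf D_j(-\gamma)^t .$$
They are holomorphic in $\gamma$. Since $\gamma$ enters only through terms of order zero, Rellich's theorem shows that $T_j(\gamma)-T_j(0)$ is compact.

Put $q_j(\gamma)=(\zeta_j\cdot x)^{\gamma-n/2}$. It is smooth on $\overline\omega$ and satisfies $P_j\nabla q_j(\gamma)=0$. The rank-one projections
$$Q_j(\gamma)p=\frac{\langle p,q_j(-\gamma)\rangle}{\int_\omega(\zeta_j\cdot x)^{-n}\,dS}\;q_j(\gamma)$$
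are holomorphic in $\gamma$ and satisfy $T_jQ_j=Q_jT_j=0$.

**Step 2: $T_j(0)$ is Fredholm of index zero, with kernel $\mathbb Cq_j(0)$.** The operator $T_j(0)$ is self-adjoint, and $\langle T_j(0)p,\bar p\rangle$ is comparable to $\|P_j\nabla p\|^2_{H^{-1}(\omega)}$. Euler's relation $x\cdot\nabla p=-\frac n2p$ gives
$$\nabla p=P_j\nabla p-\frac{\frac n2p+x\cdot P_j\nabla p}{\zeta_j\cdot x}\,\zeta_j .$$
On the Lipschitz domain $\omega$ we have Nečas's inequality $\|p\|_{L^2}\le C(\|\nabla_\omega p\|_{H^{-1}}+\|p\|_{H^{-1}})$ [N]. Together these give
$$\|p\|_{L^2}^2\le C\big(\langle T_j(0)p,\bar p\rangle+\|p\|^2_{H^{-1}}\big).$$
The embedding $L^2\subset H^{-1}$ is compact, so $T_j(0)$ is Fredholm, and its index is zero by self-adjointness. If $T_j(0)p=0$, then $P_j\nabla p=0$ in the convex set $K$. So $p$ is a function of $\zeta_j\cdot x$, and by homogeneity it is a multiple of $q_j(0)$.

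**Step 3: an eigenvalue near $\gamma_0$.** On $L^2(\omega)^M$ put $T=\operatorname{diag}(T_j)$, $Q=\operatorname{diag}(Q_j)$ and
$$R_\varepsilon(\gamma)=T(\gamma)+Q(\gamma)G+\varepsilon\big(I-Q(\gamma)\big)G,\qquad\varepsilon\ge0 .$$
This is a compact perturbation of $T(0)+\varepsilon G$, hence Fredholm of index zero. Applying $Q$ shows that
$$R_\varepsilon p=0\quad\Longrightarrow\quad QGp=0\ \text{ and }\ Tp+\varepsilon Gp=0.\tag{12}$$

The operator $R_0(0)$ is invertible. Indeed, $Q(0)$ is the orthogonal projection onto $\ker T(0)$. If $R_0(0)p=0$, then by (12), $p\in\ker T(0)$ and $Gp\perp\ker T(0)$. Since $G>0$, this forces $p=0$.

On the other hand, (7) says exactly that $Q(\gamma_0)Gp_0=0$ for $p_0=(q_l(\gamma_0))_l$. Hence $R_0(\gamma_0)p_0=0$.

By the analytic Fredholm theorem, $R_0$ is invertible outside a discrete set. Choose a closed disc centred at $\gamma_0$, contained in $\{0<\operatorname{Re}\gamma<s\}$, on whose boundary $R_0$ is invertible. For small $\varepsilon$, the inverses $R_\varepsilon^{-1}$ exist and are uniformly bounded on that circle.

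Suppose $R_\varepsilon$ were invertible on the whole disc for a sequence $\varepsilon\to0$. The maximum principle would then bound $R_\varepsilon(\gamma_0)^{-1}$ uniformly, contradicting $R_\varepsilon(\gamma_0)p_0\to0$. So for each small $\varepsilon>0$ there are $\gamma$ with $0<\operatorname{Re}\gamma<s$ and $p\ne0$ with $R_\varepsilon(\gamma)p=0$. By (12), $T(\gamma)p+\varepsilon Gp=0$.

**Step 4: the singular solution.** Put $U_j=\Lambda(\gamma)^{-1}\mathsf D_j(-\gamma)^tp_j\in H^1_0(\omega,\mathbb C^n)$. The homogeneous extensions satisfy, in distributions on $K$,
$$\Delta u_j=P_j\nabla p_j,\qquad\operatorname{div}(P_ju_j)=-\varepsilon(Gp)_j .$$
The second equation shows that $Du\not\equiv0$. Eliminating $p$ gives $Lu=0$, with $L$ as in (11).

Let $\chi\in C_c^\infty(B_1)$ equal $1$ near $0$. Since $\operatorname{Re}\gamma>0$, we have $\chi u\in H_0^1((0,1)^n)$. The function $f=L(\chi u)$ involves only $u$ and $Du$, so it lies in $L^2$.

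The function $|Du|$ is homogeneous of degree $\operatorname{Re}\gamma-n/2<s-n/2$. It is therefore not in $L^{2n/(n-2s)}$ near the vertex. By the Sobolev embedding, $\chi u\notin H^{1+s}$. For $n\ge4$, the degree $\operatorname{Re}\gamma+1-n/2$ of $|u|$ is negative, so $u$ is unbounded.

Finally, exhaust the cube by smooth strictly convex domains $\Omega_m$. The Dirichlet solutions of $Lu_m=f$ lie in $H^2(\Omega_m)$ and converge to $\chi u$ in $H^1_0$. A uniform bound $\|D^2u_m\|_{L^2(\Omega_m)}\le C\|f\|$ would give $\chi u\in H^2$, which is false. ∎

**Consequences for the hypotheses.** The tensor $A$ just constructed is positive definite, so it satisfies (A1) and (A3). Its symmetrisation $\frac12(A_{\alpha i\beta j}+A_{\alpha j\beta i})$ defines the same operator and satisfies (A2) and the strict Legendre–Hadamard condition. The symmetrisation is invertible for all but finitely many $\varepsilon$, and then it also satisfies (A3). For both tensors $\kappa=0$, and existence in Theorem 2 fails for $F(x,X)=A:X$.
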